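\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Corollary \ref{Cor: Main}}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\boundary}{\partial}
\newcommand{\inter}[1]{\mathring{#1}}

\begin{document}

\title{Band sums, linking circles, and reducible surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Taylor's theorem that a band sum of two knots is not a cable knot and has no reducible Dehn surgery. Using a circle that links the band, we show that each non-trivial surgery on the band sum is also a surgery on a knot in a manifold containing a non-separating sphere. A 1990 theorem of Scharlemann applies to such surgeries, and an intersection number excludes its one exceptional case. Band-taut sutured manifolds are not needed.
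\end{abstract}
\maketitle

\section{Introduction}

Every cable knot has a reducible Dehn surgery, and the cabling conjecture of Gonz\'alez-Acu\~na and Short \cite{GS} predicts that no other non-trivial knot in $S^3$ has one. Scharlemann \cite{S2} proved the analogous statement for knots in a manifold that has compressible boundary or contains a non-separating sphere. Neither hypothesis holds for $S^3$. In this paper we show that his theorem nevertheless settles the conjecture for band sums, provided it is applied to a different knot in a different manifold. We first state the result and compare the argument with earlier work. Section \ref{Reducible} recalls Scharlemann's theorem, Sections \ref{Handlebody} and \ref{Circle} construct the manifold to which we apply it, and Section \ref{Band Sums} completes the proof.

All 3--manifolds are compact and orientable. A 3--manifold is \defn{reducible} if it contains a sphere that bounds no ball; in particular, $S^1 \times S^2$ is reducible. We write $\eta(X)$ for a regular neighborhood of $X$ and $\inter{\eta}(X)$ for its interior. If $\boundary M$ is a torus, $M(\sigma)$ is the Dehn filling of $M$ along the slope $\sigma$. The \defn{distance} between two slopes is their minimal intersection number. We often use the standard fact that gluing irreducible 3--manifolds along incompressible subsurfaces of their boundaries produces an irreducible 3--manifold, into which the pieces inject on fundamental groups.

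\subsection{Band sums}
Let $L = K_1 \cup K_2$ be a split link in $S^3$. A \defn{band} for $L$ is an embedded rectangle $B$ that meets $L$ exactly in two opposite edges, one on each component. Replacing these edges by the other two edges of $B$ gives a knot $K$, the \defn{band sum} of $K_1$ and $K_2$ along $B$. The band is \defn{trivial} if some splitting sphere for $L$ meets it transversely in a single cocore arc. In that case $K = K_1 \# K_2$. We count torus knots as cable knots.

\begin{mainresult}[Taylor \cite{T1}]
Let $K$ be a band sum of $K_1$ and $K_2$. Assume that the band is non-trivial or that $K_1$ and $K_2$ are both knotted. Then every Dehn surgery on $K$ is irreducible, and $K$ is not a cable knot.
\end{mainresult}

The hypothesis, which is tacit in \cite{T1}, cannot be dropped: every knot is the band sum of itself and an unknot along a trivial band.

\subsection{Earlier work}
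Taylor's proof rests on an Euler characteristic inequality for surfaces in the exterior of $L \cup B$, which comes from his theory of band-taut sutured manifolds \cite{T2}. He uses Gordon and Luecke's theorem \cite{GL} to make the surgery slope integral, simplifies a planar surface by boundary compressions, and applies the inequality. The remaining case is handled by Scharlemann's results on knots in solid tori \cite{S2}.

Of these ingredients we keep only the appeal to \cite{S2}, now for its theorem on non-separating spheres. We need neither the inequality nor the integrality of the slope, and we never put a reducing sphere into any special position. The splitting sphere for $L$ is essential to our argument. Thus we do not treat the variant in \cite[Theorem 8.1]{T1} in which certain bands are attached to non-split links.

Surgery on a circle $c$ linking the band is an old device. Gabai \cite{G} used it to prove that genus is superadditive under band sum, and Thompson \cite{Th} used it to prove Property P for band sums; see also Wang \cite{W}. The idea that the splitting sphere survives $0$--surgery on $c$, which is behind Lemma \ref{Lem: Sphere}, comes from that work. What we add is the use of $c$ to bring reducible surgeries on $K$ within reach of Scharlemann's theorem.

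\section{Reducible Surgeries}\label{Reducible}

A knot $k$ in a 3--manifold $Z$ is \defn{cabled} if it lies on the boundary of a solid torus $U \subset Z$ and winds $w \geq 2$ times around $U$. The annulus $\boundary U - \inter{\eta}(k)$ is then a \defn{cabling annulus}. The following is the main theorem of \cite{S2}, specialized to closed manifolds containing a non-separating sphere.

\begin{theorem}[Scharlemann \cite{S2}]\label{Thm: Scharlemann}
Let $Z$ be a closed, orientable 3--manifold containing a non-separating sphere. Let $k \subset Z$ be a knot whose exterior is irreducible and boundary-irreducible. If a non-trivial Dehn surgery on $k$ is reducible, then $k$ is cabled and the surgery slope is that of a cabling annulus.
\end{theorem}

In our situation the cabled case is ruled out by homology.

\begin{proposition}\label{Prop: Criterion}
Let $M$ be an irreducible, boundary-irreducible 3--manifold whose boundary is a torus. Let $R \subset M$ be a properly embedded orientable surface whose boundary is a single essential curve, of slope $\lambda$. If $M(\lambda)$ contains a non-separating sphere and $\mu$ is at distance one from $\lambda$, then $M(\mu)$ is irreducible.
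\end{proposition}
\begin{proof}
Let $k$ be the core of the filling solid torus in $M(\lambda)$, so that $M(\mu)$ is a non-trivial surgery on $k$. Suppose that $M(\mu)$ is reducible. By Theorem \ref{Thm: Scharlemann}, $k$ winds $w \geq 2$ times around a solid torus $U$ on whose boundary it lies, and $\mu$ is the boundary slope of $\boundary U - \inter{\eta}(k)$. Hence $[\mu] = \pm w[u]$ in $H_1(M)$, where $u$ is a core of $U$. The algebraic intersection number of $\mu$ with $R$ is therefore divisible by $w$. But this number is $\pm 1$, since $\mu$ crosses $\boundary R$ once.
\end{proof}

\section{A Handlebody Containing the Band Sum}\label{Handlebody}

Let $K$ be the band sum of $L = K_1 \cup K_2$ along $B$. Shortening $B$ along its core, and dragging $L$ with it, changes neither $K$ nor the isotopy class of $L \cup B$. We may therefore assume that there are a disc $D$, an arc $\alpha$ in its interior, and an embedded cylinder $D \times [-1,1] \subset S^3$ such that
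\[
B = \alpha \times [-\tfrac12,\tfrac12] \qquad \text{and} \qquad K \cap (D \times [-1,1]) = \boundary\alpha \times [-1,1].
\]
Outside the cylinder, $K$ consists of an arc of $K_1$ with both ends on $D \times \{-1\}$ and an arc of $K_2$ with both ends on $D \times \{1\}$. Identify $D$ with $D \times \{0\}$ and call $c = \boundary D$ the \defn{linking circle}.

Choose $\eta(K)$ to meet the cylinder in two thin vertical tubes. Put
\[
H = \eta(K) \cup (D \times [-1,1])
\]
and let $N$ be the closure of $S^3 - H$. Then $H$ is a genus 2 handlebody containing $L \cup B$. The annulus $A = \boundary D \times [-1,1]$ has core $c$, and the closure of $\boundary H - A$ consists of two once-punctured tori $R_1$ and $R_2$. Cutting $H$ along $D$ leaves tubular neighborhoods of $K_1$ and $K_2$. Consequently the manifold $N[c]$, obtained by attaching a 2--handle to $N$ along $A$, is the exterior of $L$.

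We examine $R_1$ and $R_2$ from both sides. The first lemma is the only place where the non-triviality of the band is used.

\begin{lemma}\label{Lem: Outside}
The manifold $N$ is irreducible. If $B$ is non-trivial, then $R_1$ and $R_2$ are incompressible in $N$.
\end{lemma}
\begin{proof}
A sphere in the interior of $N$ bounds two balls in $S^3$. Since $H$ is connected, one of them lies in $N$.

Suppose that $R_i$ compresses in $N$. An essential simple closed curve in a once-punctured torus is either parallel to the boundary or non-separating. In the second case, the compression turns $R_i$ into a disc with the same boundary. So in either case $c$ bounds a disc $E \subset N$. The sphere $D \cup E$ is disjoint from $L$ and meets $B$ only in the cocore $\alpha$. The core of $B$ crosses this sphere once, so the sphere separates $K_1$ from $K_2$. Thus $B$ is trivial.
\end{proof}

Now fix a non-trivial Dehn surgery on $K$, of any slope. It replaces $\eta(K)$ by a solid torus $J$, and so it replaces $H$ by a manifold $H'$ with the same boundary. The surgered manifold is
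\[
Y = N \cup H'.
\]

\begin{lemma}\label{Lem: Inside}
The manifold $H'$ is irreducible, and $R_1$ and $R_2$ are incompressible in $H'$.
\end{lemma}
\begin{proof}
Let $P$ be the pair of pants $D - \inter{\eta}(K)$. Its boundary consists of $c$ and two meridians $m_1$, $m_2$ of $K$. The manifold $H'$ is obtained by gluing $P \times [-1,1]$ to $J$ along the two annuli $m_j \times [-1,1]$. Each annulus winds $d$ times around $J$, where $d \geq 1$ is the distance between the surgery slope and the meridian of $K$. The annuli are therefore incompressible in both pieces. Both pieces are handlebodies, so $H'$ is irreducible.

Let $x_1, x_2$ be a free basis of $\pi_1(P)$ represented by $m_1, m_2$, and let $z$ generate $\pi_1(J)$. By van Kampen's theorem,
\[
\pi_1(H') = \langle x_1, x_2, z, t \mid x_1 = z^{\pm d},\ x_2 = t z^{\pm d} t^{-1} \rangle.
\]
This group is free on $z$ and $t$, and $x_1$ and $x_2$ do not commute in it.

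Each $R_i$ contains one of the surfaces $P \times \{\pm 1\}$, so the image of $\pi_1(R_i)$ in $\pi_1(H')$ is non-abelian. Being a two-generator subgroup of a free group, this image is free of rank two. The group $\pi_1(R_i)$ is also free of rank two, and a surjection between free groups of the same finite rank is an isomorphism. Hence $\pi_1(R_i)$ injects into $\pi_1(H')$.
\end{proof}

\section{Surgery on the Linking Circle}\label{Circle}

Regard $c$ as a knot in $Y$, lying on the surface $\boundary N = \boundary H'$. Its exterior $M$ is obtained by gluing $N$ to $H'$ along $R_1 \cup R_2$ only. The two copies of $A$, which are left unglued, form the torus $\boundary M$. Thus $R_1$ and $R_2$ are properly embedded in $M$, and each has one boundary curve.

Let $\lambda$ be the common slope of these curves and let $\mu$ be the meridian of $c$. Since $\lambda$ is a push-off of $c$, the distance between $\lambda$ and $\mu$ is one. Also, $M(\mu) = Y$.

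\begin{lemma}\label{Lem: Exterior}
If $B$ is non-trivial, then $M$ is irreducible and boundary-irreducible.
\end{lemma}
\begin{proof}
By Lemmas \ref{Lem: Outside} and \ref{Lem: Inside}, $M$ is a union of two irreducible manifolds along a surface that is incompressible in both. So $M$ is irreducible, and $\pi_1(M)$ contains the non-abelian group $\pi_1(R_1)$. An irreducible 3--manifold with compressible torus boundary is a solid torus, which has abelian fundamental group. Hence $\boundary M$ is incompressible.
\end{proof}

\begin{lemma}\label{Lem: Sphere}
The manifold $M(\lambda)$ contains a non-separating sphere.
\end{lemma}
\begin{proof}
The curves $\boundary R_1$ and $\boundary R_2$ bound disjoint meridian discs of the filling solid torus. These discs cap off $R_1$ and $R_2$ to tori $T_1$ and $T_2$. They also cut the solid torus into two 2--handles, one attached to $N$ along $A$ and the other attached to $H'$ along $A$. Therefore
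\[
M(\lambda) = N[c] \cup_{T_1 \cup T_2} H'[c],
\]
where $H'[c]$ denotes $H'$ together with its 2--handle.

Since $N[c]$ is the exterior of the split link $L$, it contains a sphere $S$ separating $T_1$ from $T_2$. An arc in $N[c]$ from $T_1$ to $T_2$, transverse to $S$, crosses $S$ an odd number of times. Join its endpoints by an arc in the connected manifold $H'[c]$. The resulting loop in $M(\lambda)$ still crosses $S$ an odd number of times, so $S$ is non-separating.
\end{proof}

\section{Band sums have no reducible surgeries}\label{Band Sums}

\begin{theorem}\label{Thm: Non-trivial Band}
If $K$ is a band sum along a non-trivial band, then every Dehn surgery on $K$ is irreducible.
\end{theorem}
\begin{proof}
The trivial surgery gives $S^3$. Let $Y$ be a non-trivial surgery, and define $M$, $\lambda$, and $\mu$ as in Section \ref{Circle}. By Lemmas \ref{Lem: Exterior} and \ref{Lem: Sphere}, the hypotheses of Proposition \ref{Prop: Criterion} hold with $R = R_1$. Hence $Y = M(\mu)$ is irreducible.
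\end{proof}

\begin{remark}
The 3--sphere was used only in Lemma \ref{Lem: Outside}. Let $L$ be a 2--component link in any closed, connected, orientable 3--manifold, with its components separated by a sphere. Let $B$ be a band for $L$ such that the exterior of $L \cup B$ is irreducible and no sphere disjoint from $L$ meets $B$ transversely in a single cocore arc. The same proof shows that every non-trivial surgery on the band sum is irreducible.
\end{remark}

It remains to add two classical facts, about composite knots and about cable knots.

\begin{corollary}\label{Cor: Main}
Let $K$ be a band sum of $K_1$ and $K_2$. Assume that the band is non-trivial or that $K_1$ and $K_2$ are both knotted. Then every Dehn surgery on $K$ is irreducible, and $K$ is not a cable knot.
\end{corollary}
\begin{proof}
We first prove that the surgeries are irreducible.

\textbf{Case 1:} The band is non-trivial.

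This is Theorem \ref{Thm: Non-trivial Band}.

\textbf{Case 2:} The band is trivial and both $K_i$ are knotted.

We recall the argument of Gordon \cite{Go}. The exterior of $K = K_1 \# K_2$ is the union, along tori, of the exteriors of $K_1$ and $K_2$ and a copy of (pair of pants)$\,\times\, S^1$ whose circle fibers are meridians of $K$. A non-trivial surgery turns the last piece into a Seifert fibered space over an annulus. All three pieces are then irreducible with incompressible boundary, so their union is irreducible.

Finally, every cable knot has a reducible surgery. Indeed, suppose that $K$ is the $(w,q)$--cable of a knot $C$, with winding number $w \geq 2$. If $K$ is the unknot, its $0$--surgery is $S^1 \times S^2$. Otherwise, either $|q| \geq 2$, or $|q| = 1$ and $C$ is knotted. The $wq$--surgery on $K$ is the connected sum of a lens space of order $w$ and the $q/w$--surgery on $C$ \cite{Go}. The second summand is not $S^3$. This follows from homology if $|q| \geq 2$. If $|q| = 1$, it holds because no non-integral surgery on a non-trivial knot, other than the trivial surgery, is simply connected \cite{CGLS}. Since our knot $K$ has no reducible surgery, it is not a cable knot.
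\end{proof}

\begin{thebibliography}{CGLS}

\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke, and P. B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. (2) \textbf{125} (1987), 237--300.

\bibitem[G]{G} D. Gabai, \emph{Genus is superadditive under band connected sum}, Topology \textbf{26} (1987), 209--210.

\bibitem[GS]{GS} F. Gonz\'alez-Acu\~na and H. Short, \emph{Knot surgery and primeness}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 89--102.

\bibitem[Go]{Go} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. \textbf{275} (1983), 687--708.

\bibitem[GL]{GL} C. McA. Gordon and J. Luecke, \emph{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 97--101.

\bibitem[S]{S2} M. Scharlemann, \emph{Producing reducible 3-manifolds by surgery on a knot}, Topology \textbf{29} (1990), 481--500.

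\bibitem[T1]{T1} S. A. Taylor, \emph{Comparing 2-handle additions to a genus 2 boundary component}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3747--3769. arXiv:0806.1572.

\bibitem[T2]{T2} S. A. Taylor, \emph{Band-taut sutured manifolds}, Algebr. Geom. Topol. \textbf{14} (2014), 157--215. arXiv:1109.5220.

\bibitem[Th]{Th} A. Thompson, \emph{Property P for the band-connect sum of two knots}, Topology \textbf{26} (1987), 205--207.

\bibitem[W]{W} J. Wang, \emph{The cosmetic crossing conjecture for split links}, Geom. Topol. \textbf{26} (2022), 2941--3053. arXiv:2006.01070.

\end{thebibliography}

\end{document}
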